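\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\en}[2]{\lVert #2\rVert_{L_{#1}}}
\newcommand{\cn}[2]{\lVert #2\rVert_{\ell_{#1}}}
\newcommand{\eop}[3]{\lVert #3\rVert_{L_{#1}\to L_{#2}}}
\newcommand{\cop}[3]{\lVert #3\rVert_{#1\to #2}}

\title{A Short Proof of the Inapproximability of\\ Matrix $p\to q$ Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
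The $p\to q$ norm of a real matrix $A$ is the largest value of
$\cn{q}{Ax}/\cn{p}{x}$. Bhattiprolu, Ghosh, Guruswami, Lee and Tulsiani showed
that it is hard to approximate in the hypercontractive ranges $1<p\le q<2$ and
$2<p\le q<\infty$. Their reduction uses Smooth Label Cover, a dictatorship test
and Dvoretzky's theorem, and for general exponents it is randomized.

We give a short proof whose only non-elementary ingredient is the basic PCP
theorem. One linear equation per clause replaces the label cover instance and
the dictatorship test, and an explicit embedding replaces the random one. The
reduction is deterministic for all exponents. Thus every constant factor is
NP-hard, and a polynomial time approximation within $2^{(\log n)^{1-\eps}}$
would put $\NP$ in deterministic quasi-polynomial time.
\end{abstract}

\section{Introduction}\label{sec:intro}

For a real matrix $A$ and exponents $p,q\ge 1$, let
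\[
  \cop{p}{q}{A} ~:=~ \max_{x\neq 0}\frac{\cn{q}{Ax}}{\cn{p}{x}} .
\]
This is the top singular value when $p=q=2$. For most other exponents it is hard
to compute, and one asks how well it can be approximated.

\paragraph{Hypercontractive norms.}
Norms with $p<q$ are called \emph{hypercontractive}. They measure how
concentrated the image of a spread-out vector can be, which ties them to
small-set expansion \cite{BBH12} and to quantum proofs with unentangled provers
\cite{HM13}. The known polynomial time algorithms lose polynomial factors; see
Hopkins and Tiegel \cite{HT26} for recent progress and further references.

Bhattiprolu, Ghosh, Guruswami, Lee and Tulsiani \cite{BGGLT} proved that these
norms are hard to approximate whenever $1<p\le q<\infty$ and $2\notin[p,q]$. We
give a simpler proof of their result, in the following slightly stronger form.

\begin{theorem}\label{thm:const}
Let $p$ and $q$ both lie in $(1,2)$ or both lie in $(2,\infty)$, and let $c>1$.
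Approximating the $p\to q$ norm within a factor $c$ is NP-hard under
deterministic reductions. For $2<p\le q$, the reduction from 3-SAT instances of
size $n$ takes time $O_{p,q,c}(n^{B_p\cdot q})$, where
$B_p=O\big(\frac{p}{p-2}\cdot\log (2c)\big)$.
\end{theorem}

\begin{theorem}\label{thm:quasi}
Let $p,q$ be as above and let $\eps>0$. If a polynomial time algorithm
approximates the $p\to q$ norm of $n\times n$ matrices within a factor
$2^{(\log n)^{1-\eps}}$, then
$\NP\subseteq\mathsf{DTIME}\big(2^{(\log n)^{O(1)}}\big)$.
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of the arXiv version of
\cite{BGGLT}. The reduction there is deterministic for even integers $q$ and
randomized in general; as far as we know, deterministic hardness for all
exponents is new. (For a randomized approximation algorithm, our reduction gives
Theorem~\ref{thm:quasi} with $\mathsf{BPTIME}$ in place of $\mathsf{DTIME}$.)

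The bound on the exponent in \cite{BGGLT} is
$B_p=\mathrm{poly}(1/(1-\gamma_{p^*}))$ for fixed $c$, where $p^*=p/(p-1)$ and
$\gamma_s$ is the $L_s$ norm of a standard Gaussian. Ours is linear in the same
quantity. Indeed, $\gamma_s$ is a Lipschitz function of $s\in[1,2]$ with
$\gamma_2=1$, so $1-\gamma_{p^*}=O(2-p^*)=O((p-2)/p)$.

\paragraph{The non-hypercontractive case.}
For $p\ge q$, both theorems are due to Bhaskara and Vijayaraghavan \cite{BV11},
and our proof covers this case with no extra work. When $p\ge 2\ge q$, constant
factor algorithms exist \cite{Nes98}. A separate theorem of \cite{BGGLT} gives
the hardness factor $1/(\gamma_{p^*}\gamma_q)-\eps$ in that range. We neither
use nor reprove it.

\subsection{Proof Overview}

\paragraph{The earlier proof.}
We keep the three-step plan of \cite{BGGLT}: obtain a gap for the $p\to2$ norm
of a projection, compose with an approximate isometry from $L_2$ into $L_q$, and
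take tensor powers. Most of the work in \cite{BGGLT} goes into the first step,
where the optimal gap is obtained. Following \cite{GRSW16,BRS17}, that step uses
Smooth Label Cover, Fourier analysis of long codes, a Berry--Esseen estimate and
a decoding lemma. The second step uses a deviation inequality for Gaussian
matrices. For even $q$, a second argument based on the sharp Khintchine
inequality removes the randomness.

\paragraph{Our reduction.}
Since the third step amplifies any constant gap, the first step need not be
optimal. For an orthogonal projection $P$ and $p>2$, the expectation norms
satisfy
\[
  \en{2}{Px}~\le~\en{2}{x}~\le~\en{p}{x}.
\]
Equality holds throughout exactly when $x$ lies in the range of $P$ and is
\emph{flat}, meaning that its entries have equal magnitude. So the norm itself
tests whether $x$ is Boolean, and the range of $P$ only has to express the
clauses. One equation per clause does this. Over a violated clause, the equation
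forces four magnitudes to sum to at most the other two, which is far from flat.
The PCP theorem supplies a constant fraction of violated clauses
(Section~\ref{sec:base}).

For the second step, we multiply by all matrices in a small family of sign
matrices with a constant number $d$ of rows. This preserves Euclidean length on
average, in the $L_q$ sense. It then remains to embed a space of constant
dimension $d$, which one fixed matrix does (Section~\ref{sec:embed}). The third
step is the triangle inequality in $L_{q/p}$ (Section~\ref{sec:tensor}).

\paragraph{Related techniques.}
Hendrickx and Olshevsky \cite{HO10} used the $p$-norm to push maximizers towards
sign vectors, in a reduction from Max-Cut. For $p=q$, that idea was combined with
a PCP gap and tensoring in \cite{BV11}. Writing a clause as an equation with
slack variables is standard.

Our embedding is assembled from known parts. Sign matrices of limited
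independence come from \cite{AMS99} (see also \cite{KMN11}), the comparison with
Gaussian moments is as in \cite{Ach03}, and passing through small Euclidean
blocks is Indyk's approach to embeddings into $\ell_1$ \cite{Ind07}. Wan
\cite{Wan26} also uses an explicit sign embedding to change norms, for lattice
problems. The tensor inequality is proved in \cite{BGGLT}; the argument we give
for it is the classical one \cite{Bon70,Bec75}. A recent preprint of Bhattiprolu
\cite{Bha26} concerns the $L_1\to L_2$ distortion of subspaces, which involves
the same two norms as our Lemma~\ref{lem:sound}. We have not examined its proofs
and use nothing from it.

\section{Preliminaries and Notation}

\subsection{Matrix Norms}

For $x\in\R^n$, write $\cn{p}{x}=(\sum_i|x(i)|^p)^{1/p}$ for the counting norm
and $\en{p}{x}=(\E_i|x(i)|^p)^{1/p}$ for the expectation norm, where $i$ is
uniform in $[n]$. The expectation norm is nondecreasing in $p$. The corresponding
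operator norms are $\cop{p}{q}{A}$ and $\eop{p}{q}{A}$. We put
$\langle x,y\rangle=\E_i x(i)y(i)$, and logarithms are in base $2$. An algorithm
approximates a quantity $v$ within a factor $c$ if its output lies in $[v/c,v]$.

Adding zero rows or columns to $A$ does not change $\cop{p}{q}{A}$, so matrices
can always be made square. Also $\cop{p}{q}{A}=\cop{q^*}{p^*}{A^T}$, since both
sides equal the maximum of $y^TAx$ over $\cn{p}{x}\le1$ and $\cn{q^*}{y}\le1$.
The following observation lets us work with expectation norms.

\begin{observation}\label{obs:scale}
For an integer $c\ge1$, an algorithm approximating the $p\to q$ norm within a
factor $c$ can distinguish $\eop{p}{q}{A}\ge1$ from $\eop{p}{q}{A}<c^{-2}$.
\end{observation}

\begin{proof}
Let $A$ be $m\times n$, and let $J$ be the $m\times n$ matrix with all entries
$1/n$. Then $\eop{p}{q}{J}=1$. The two operator norms differ by a factor that
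depends only on the shape of the matrix, so
$\eop{p}{q}{A}=\cop{p}{q}{A}/\cop{p}{q}{J}$. Run the algorithm on $A$ and on $J$.
The ratio of the outputs is at least $1/c$ in the first case and less than $1/c$
in the second.
\end{proof}

The call on $J$ only serves to allow arbitrary real exponents. For rational $p$
and $q$ one can estimate $\cop{p}{q}{J}=m^{1/q}n^{-1/p}$ directly, and the
reductions below become many-one.

\subsection{Gap 3-SAT}

\begin{theorem}[PCP theorem \cite{AS98,ALMSS98}]\label{thm:pcp}
There are a constant $\delta>0$ and a polynomial time map $\varphi\mapsto\psi$ on
3-CNF formulas, with exactly three literals in each clause of $\psi$, such that
the following holds. If $\varphi$ is satisfiable, so is $\psi$. Otherwise, every
assignment violates at least a $\delta$ fraction of the clauses of $\psi$.
\end{theorem}

\section{Hardness of $p\to2$ norm with $p>2$}\label{sec:base}

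Let $\rho:=(1+\delta/9)^{-1/2}$, an absolute constant less than $1$.

\begin{theorem}\label{thm:base}
From a 3-CNF formula $\varphi$ one can compute, in polynomial time, a rational
$N\times N$ orthogonal projection matrix $P$ with these properties.
\begin{itemize}
\item (Completeness) If $\varphi$ is satisfiable, then $Px=x$ for some
  $x\in\{\pm1\}^N$.
\item (Soundness) Otherwise, $\eop{p}{2}{P}\le\rho^{1-2/p}$ for all $2<p<\infty$.
\end{itemize}
\end{theorem}

\subsection{Reduction and Completeness}

Let $\psi$ be given by Theorem~\ref{thm:pcp}, and let $m$ be its number of
clauses. Regard its variables $z_1,z_2,\dots$ as real numbers, and read the
literal $\neg z_i$ as $-z_i$. Add a variable $z_0$ shared by all clauses, and two
variables $u_C,v_C$ for each clause $C$. If $C$ has literals
$a_{C,1},a_{C,2},a_{C,3}$, impose the equation
\begin{equation}\label{eq:clause}
  a_{C,1}+a_{C,2}+a_{C,3} ~=~ z_0+u_C+v_C .
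\end{equation}
Each real solution of this system gives a vector in $\R^N$, $N=6m$, with one
block
\[
  (z_0,\ a_{C,1},\ a_{C,2},\ a_{C,3},\ u_C,\ v_C)
\]
for each clause. These vectors form a subspace $V$. The reduction outputs the
orthogonal projection $P$ onto $V$, which is rational and can be found by
Gaussian elimination.

\paragraph{Completeness.}
Take an assignment satisfying $\psi$, with $1$ for true and $-1$ for false, and
set $z_0=1$. The left side of \eqref{eq:clause} is $-1$, $1$ or $3$, so the
equation asks for $u_C+v_C$ to be $-2$, $0$ or $2$. Each of these is a sum of two
signs. Hence $V$ contains a vector in $\{\pm1\}^N$.

\subsection{Soundness}

\begin{lemma}\label{lem:sound}
If $\varphi$ is unsatisfiable, then $\en{1}{y}\le\rho\,\en{2}{y}$ for every
$y\in V$.
\end{lemma}

\begin{proof}
Let $\mu=\en{1}{y}$. Replacing $y$ by $-y$ if necessary, assume $z_0\ge0$. Declare
$z_i$ true when $z_i>0$ and false otherwise. Consider a clause $C$ that this
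assignment violates, and let $w_1,\dots,w_6$ be the absolute values of the
entries in its block. All three literals of $C$ are at most $0$, so
\eqref{eq:clause} gives
\[
  w_1+w_2+w_3+w_4 ~=~ z_0-a_{C,1}-a_{C,2}-a_{C,3} ~=~ -u_C-v_C ~\le~ w_5+w_6 .
\]
Therefore
\[
  \sum_{j=1}^6|w_j-\mu| ~\ge~ \sum_{j=1}^4(\mu-w_j)+\sum_{j=5}^6(w_j-\mu)
  ~\ge~ 2\mu .
\]
So the average of $|w_j-\mu|$ over this block is at least $\mu/3$, and the average
of its square is at least $\mu^2/9$. At least a $\delta$ fraction of the clauses
are violated, whence
\[
  \en{2}{y}^2-\mu^2 ~=~ \E_i\big(|y(i)|-\mu\big)^2 ~\ge~ \delta\mu^2/9 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
Only soundness remains. Let $\theta=1-2/p$, so that $1/p^*=\theta+(1-\theta)/2$.
For $x\in\R^N$ put $y=Px\in V$. Two applications of H\"older's inequality,
followed by Lemma~\ref{lem:sound}, give
\[
  \en{2}{y}^2=\langle x,y\rangle
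  ~\le~ \en{p}{x}\,\en{p^*}{y}
  ~\le~ \en{p}{x}\,\en{1}{y}^{\theta}\,\en{2}{y}^{1-\theta}
  ~\le~ \rho^{\theta}\,\en{p}{x}\,\en{2}{y}.
\]
Thus $\en{2}{Px}\le\rho^\theta\en{p}{x}$.
\end{proof}

\section{Hardness of $p\to q$ norm}

We now move the gap from $L_2$ to $L_q$ and amplify it.

\subsection{Explicit Approximate Isometries}\label{sec:embed}

\begin{lemma}\label{lem:embed}
Fix $2\le q<\infty$ and $\kappa>1$. Given $N$, one can compute deterministically,
in time $O_{q,\kappa}(N^{O(q)})$, a rational matrix $B$ with $N$ columns such that
\[
  \en{2}{y}~\le~\en{q}{By}~\le~\kappa\,\en{2}{y}\qquad\text{for all } y\in\R^N .
\]
\end{lemma}

\begin{proof}
Choose $0<\eta<1$ with $(1+\eta)^3\le\kappa$, and set $h=\lceil q/2\rceil$ and
$d=\lceil 2h/\eta\rceil$.

\smallskip\noindent\emph{From dimension $N$ to dimension $d$.}
Let $S$ be a random $d\times N$ matrix of $2h$-wise independent uniform signs,
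obtained by the standard construction (cf.\ \cite{ABI86}). That is, label the
entries by distinct elements of a field of size $2^b\in[dN,2dN)$, pick a uniform
polynomial of degree less than $2h$, and let each sign be determined by the first
bit of its value at the label. There are at most $(2dN)^{2h}$ equally likely
outcomes.

Fix $y$ with $\cn{2}{y}=1$, and let $W=\en{2}{Sy}^2$. Pairwise independence gives
$\E W=1$. The power $W^h$ is a nonnegative combination of monomials of degree $2h$
in the products $S_{ji}\,y(i)$. Compare the expectation of such a monomial with
its expectation when the entries of $S$ are independent standard Gaussians. If
some exponent is odd, both vanish. If all exponents are even, the Gaussian one is
at least as large, because even Gaussian moments are at least $1$. In the Gaussian
case $dW$ is a chi-square variable with $d$ degrees of freedom. Hence
\[
  \E W^h ~\le~ \frac{d(d+2)\cdots(d+2h-2)}{d^h} ~\le~ (1+\eta)^h .
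\]
As $1\le q/2\le h$, it follows that $1\le(\E W^{q/2})^{2/q}\le1+\eta$. By
homogeneity, every $y\in\R^N$ satisfies
\begin{equation}\label{eq:S}
  \cn{2}{y}~\le~\Big(\E_S\,\en{2}{Sy}^q\Big)^{1/q}~\le~(1+\eta)\,\cn{2}{y}.
\end{equation}

\noindent\emph{From dimension $d$ to $L_q$.}
For independent standard Gaussians $g_1,\dots,g_d$ and $z\in\R^d$, the variable
$\sum_j g_jz(j)$ has $L_q$ norm $\gamma_q\sqrt d\,\en{2}{z}$. Approximate each
$g_j$, within $\tau$ in $L_q$, by a variable uniform on a fixed finite list of
rationals. (Approximate the Gaussian quantile function by a step function with
steps of equal width.) Let the rows of $T$ be all $d$-tuples from this list. By
the triangle inequality, $\en{q}{Tz}$ differs from $\gamma_q\sqrt d\,\en{2}{z}$ by
at most $\tau\cn{1}{z}\le\tau d\,\en{2}{z}$. Taking $\tau$ small and rescaling $T$
by a rational number, we get
\begin{equation}\label{eq:T}
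  \en{2}{z}~\le~\en{q}{Tz}~\le~(1+\eta)\,\en{2}{z}\qquad\text{for all } z\in\R^d .
\end{equation}
The matrix $T$ depends only on $q$ and $\kappa$, so it is a constant of the
algorithm.

\smallskip\noindent\emph{Composition.}
Stack the matrices $TS$, one for each outcome of $S$, to form $B_0$. Then
$\en{q}{B_0y}^q=\E_S\en{q}{TSy}^q$. By \eqref{eq:S} and \eqref{eq:T},
$\en{q}{B_0y}$ lies between $\cn{2}{y}$ and $(1+\eta)^2\cn{2}{y}$. Since
$\cn{2}{y}=\sqrt N\,\en{2}{y}$, we obtain $B$ by multiplying $B_0$ by a rational
number in $[N^{-1/2},(1+\eta)N^{-1/2}]$. The time bound holds because $2h\le2q$.
\end{proof}

\subsection{Tensor Products}\label{sec:tensor}

\begin{lemma}\label{lem:tensor}
If $1\le p\le q<\infty$, then
$\eop{p}{q}{A\otimes A'}\le\eop{p}{q}{A}\cdot\eop{p}{q}{A'}$.
\end{lemma}

\begin{proof}
Call the two norms on the right $\alpha$ and $\alpha'$. View the input as an array
$x(i,j)$, and apply $A'$ to each row to get $w(i,\cdot)=A'x(i,\cdot)$. The columns
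of $(A\otimes A')x$ are the vectors $Aw(\cdot,k)$. Therefore
\begin{align*}
  \en{q}{(A\otimes A')x}^p
  &~\le~ \alpha^p\Big(\E_k\big(\E_i|w(i,k)|^p\big)^{q/p}\Big)^{p/q}
   ~\le~ \alpha^p\,\E_i\Big(\E_k|w(i,k)|^q\Big)^{p/q}\\
  &~\le~ (\alpha\alpha')^p\,\E_i\,\en{p}{x(i,\cdot)}^p
   ~=~ (\alpha\alpha')^p\,\en{p}{x}^p .
\end{align*}
The second inequality is the triangle inequality in $L_{q/p}$, applied to the
vectors $|w(i,\cdot)|^p$.
\end{proof}

\subsection{Amplifying the Gap}

\begin{proposition}\label{prop:gap}
Fix $2<p,q<\infty$, and let $r=\min\{p,q\}$ and $\sigma=\rho^{(1-2/r)/2}<1$. From
a 3-CNF formula $\varphi$ of size $n$ one can compute deterministically, in time
$O_{p,q}(n^{O(q)})$, a rational matrix $A$ such that for every integer $t\ge1$:
\begin{itemize}
\item (Completeness) If $\varphi$ is satisfiable, then
  $\eop{p}{q}{A^{\otimes t}}\ge1$.
\item (Soundness) Otherwise, $\eop{p}{q}{A^{\otimes t}}\le\sigma^t$.
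\end{itemize}
\end{proposition}

\begin{proof}
Let $A=BP$, with $P$ from Theorem~\ref{thm:base} and $B$ from
Lemma~\ref{lem:embed} for $\kappa=1/\sigma$.

If $\varphi$ is satisfiable, take a sign vector $x$ with $Px=x$. Then
$\en{p}{x^{\otimes t}}=1$, and
$\en{q}{A^{\otimes t}x^{\otimes t}}=\en{q}{Bx}^t\ge\en{2}{x}^t=1$.

Otherwise, $\eop{r}{q}{A}\le\kappa\,\eop{r}{2}{P}\le\kappa\sigma^2=\sigma$. Using
$r\le p$, and then Lemma~\ref{lem:tensor} with $r\le q$, we get
$\eop{p}{q}{A^{\otimes t}}\le\eop{r}{q}{A^{\otimes t}}\le\sigma^t$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:const} and~\ref{thm:quasi}]
By transposition we may assume $p,q>2$. Fix an integer
$t_0=O(r/(r-2))$ with $\sigma^{t_0}<1/4$. By Proposition~\ref{prop:gap} and
Observation~\ref{obs:scale}, an algorithm that achieves a factor $2^s$ on matrices
of the shape of $A^{\otimes t_0s}$ decides whether $\varphi$ is satisfiable.

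For Theorem~\ref{thm:const}, take $s=\lceil\log c\rceil$. The matrix
$A^{\otimes t_0s}$ is computed in time $O_{p,q,c}(n^{O(qt_0s)})$. When $p\le q$ we
have $r=p$, and this is the stated bound.

For Theorem~\ref{thm:quasi}, we may assume that $\eps<1$ is rational. Take
$s=\lceil(\log n)^{1/\eps}\rceil$, so that $\log n\le s^{\eps}$. Padded to a
square, $A^{\otimes t_0s}$ has side $D\le n^{Ks}$ for a constant $K=K(p,q)\ge1$,
and it is computed in time $n^{O_{p,q}(s)}$. For large $n$,
\[
  (\log D)^{1-\eps}~\le~(Ks^{1+\eps})^{1-\eps}~\le~Ks^{1-\eps^2}~\le~s .
\]
So the assumed algorithm achieves a factor $2^s$ on these matrices, and 3-SAT is
decided in time $n^{O_{p,q}(s)}=2^{(\log n)^{O(1)}}$.
\end{proof}

\begin{thebibliography}{GRSW16}

\bibitem[ABI86]{ABI86}
N.~Alon, L.~Babai, and A.~Itai.
A fast and simple randomized parallel algorithm for the maximal independent set
problem. \emph{J. Algorithms}, 7(4):567--583, 1986.

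\bibitem[Ach03]{Ach03}
D.~Achlioptas.
Database-friendly random projections: Johnson--Lindenstrauss with binary coins.
\emph{J. Comput. Syst. Sci.}, 66(4):671--687, 2003.

\bibitem[ALM$^+$98]{ALMSS98}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy.
Proof verification and the hardness of approximation problems.
\emph{J. ACM}, 45(3):501--555, 1998.

\bibitem[AMS99]{AMS99}
N.~Alon, Y.~Matias, and M.~Szegedy.
The space complexity of approximating the frequency moments.
\emph{J. Comput. Syst. Sci.}, 58(1):137--147, 1999.

\bibitem[AS98]{AS98}
S.~Arora and S.~Safra.
Probabilistic checking of proofs: a new characterization of NP.
\emph{J. ACM}, 45(1):70--122, 1998.

\bibitem[BBH$^+$12]{BBH12}
B.~Barak, F.~Brand\~ao, A.~Harrow, J.~Kelner, D.~Steurer, and Y.~Zhou.
Hypercontractivity, sum-of-squares proofs, and their applications.
In \emph{STOC}, pages 307--326, 2012.

\bibitem[Bec75]{Bec75}
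W.~Beckner. Inequalities in Fourier analysis.
\emph{Ann. of Math.}, 102:159--182, 1975.

\bibitem[BGG$^+$23]{BGGLT}
V.~Bhattiprolu, M.~Ghosh, V.~Guruswami, E.~Lee, and M.~Tulsiani.
Inapproximability of matrix $p\to q$ norms.
\emph{SIAM J. Comput.}, 52(1):132--155, 2023. arXiv:1802.07425 (2018).

\bibitem[Bha26]{Bha26}
V.~Bhattiprolu. Inapproximability of $L_1\to L_2$ subspace distortion.
arXiv:2611.22531, 2026.

\bibitem[Bon70]{Bon70}
A.~Bonami. \'Etude des coefficients de Fourier des fonctions de $L^p(G)$.
\emph{Ann. Inst. Fourier}, 20(2):335--402, 1970.

\bibitem[BRS17]{BRS17}
J.~Bri\"et, O.~Regev, and R.~Saket.
Tight hardness of the non-commutative Grothendieck problem.
\emph{Theory of Computing}, 13(15):1--24, 2017.

\bibitem[BV11]{BV11}
A.~Bhaskara and A.~Vijayaraghavan. Approximating matrix $p$-norms.
In \emph{SODA}, pages 497--511, 2011.

\bibitem[GRSW16]{GRSW16}
V.~Guruswami, P.~Raghavendra, R.~Saket, and Y.~Wu.
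Bypassing UGC from some optimal geometric inapproximability results.
\emph{ACM Trans. Algorithms}, 12(1):6, 2016.

\bibitem[HM13]{HM13}
A.~Harrow and A.~Montanaro.
Testing product states, quantum Merlin--Arthur games and tensor optimization.
\emph{J. ACM}, 60(1):3, 2013.

\bibitem[HO10]{HO10}
J.~Hendrickx and A.~Olshevsky.
Matrix $p$-norms are NP-hard to approximate if $p\ne1,2,\infty$.
\emph{SIAM J. Matrix Anal. Appl.}, 31(5):2802--2812, 2010.

\bibitem[HT26]{HT26}
S.~Hopkins and S.~Tiegel.
Algorithms with polynomially-improved approximation factors for the $2\to q$ norm,
and applications. arXiv:2605.25303, 2026.

\bibitem[Ind07]{Ind07}
P.~Indyk.
Uncertainty principles, extractors, and explicit embeddings of $\ell_2$ into
$\ell_1$. In \emph{STOC}, 2007. ECCC TR06-126.

\bibitem[KMN11]{KMN11}
D.~Kane, R.~Meka, and J.~Nelson.
Almost optimal explicit Johnson--Lindenstrauss families.
In \emph{APPROX--RANDOM}, 2011. ECCC TR10-183.

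\bibitem[Nes98]{Nes98}
Y.~Nesterov. Semidefinite relaxation and nonconvex quadratic optimization.
\emph{Optim. Methods Softw.}, 9(1--3):141--160, 1998.

\bibitem[Wan26]{Wan26}
D.~Wan.
Euclidean SVP is deterministically NP-hard to approximate within any constant
factor. arXiv:2608.12664, 2026.

\end{thebibliography}
\end{document}
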